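\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sB}{\mathsf b}
\newcommand{\sh}{\mathsf h}
\newcommand{\eps}{\varepsilon}

\title{Scaling limits of size-conditioned random trees\\ in random environment: a trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bienaym\'e-Galton-Watson trees whose offspring distribution is drawn afresh at each generation, under the quenched law and conditioned to have exactly $n$ vertices. The offspring distributions are bounded and elliptic, and no criticality is assumed. We prove that there are exactly three types of large-scale geometry. If one exponential tilt makes every generation critical, the scaling limit is the Brownian continuum random tree. If a tilt makes the environment critical only on average, the tree has height of order $(\log n)^2$ and looks like a broom, whose dimensions are explicit functionals of a Brownian motion. In all other cases, under a mild regularity assumption on the law of the environment, the tree is localised: for almost every environment, it converges to a segment carrying all its mass at the far end.
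\end{abstract}

\section{Introduction}

This paper is about large Bienaym\'e-Galton-Watson trees in which the offspring distributions $\mu_0,\mu_1,\dots$ of the successive generations are independent and identically distributed. When all generations share one bounded offspring distribution, Aldous' theorem \cite{Aldous} says that the tree conditioned to have $n$ vertices converges, after rescaling, to the Brownian continuum random tree (CRT). The mean of the distribution plays no role, because it can be set to $1$ by an exponential tilt that leaves the conditioned tree unchanged \cite{Kennedy}.

Conchon-Kerjan, Kious and Mailler \cite{CKM} proved that the CRT is still the limit in a random environment, provided that every $\mu_k$ has mean exactly $1$ and that the tree is conditioned to have at least $n$ vertices. They asked what happens when the means are random, and what happens when the size is exactly $n$.

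We answer the two questions together, for bounded offspring distributions, see Theorem~\ref{th:main}. Aldous' universality turns out to be unstable. The CRT appears only when the environment is a tilt of one considered in \cite{CKM}. Otherwise the conditioned tree searches the environment for a favourable stretch of generations and puts almost all its vertices there.

The main difficulty is that the conditioning event is very unlikely, and that its probability is governed by rare parts of the environment. It is thus out of reach of limit theorems for the unconditioned forest. The exact formulas available in a constant environment, such as the cycle lemma, also fail. We work instead with the nonlinear recursion satisfied by the generating function of the size.

\subsection{Definition of the model and notation}

Let $\Lambda$ be a law on probability measures on $\{0,1,\dots\}$, and let $\bmu=(\mu_k)_{k\ge0}$ have law $\bP=\Lambda^{\otimes\mathbb N}$. Under the quenched law $\rP_\bmu$, the plane tree $\cT$ starts from one root, and each vertex of generation $k$ has an independent number of children with law $\mu_k$. We write $\bar\mu_k$ for the mean of $\mu_k$.

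Let $\cT_n$ have the law $\rP_\bmu(\,\cdot\mid|\cT|=n)$. We denote by $d_n$ its graph distance, by $\pi_n$ the uniform probability measure on its vertices, and by $H_n$ its height. The generation of a vertex $u$ is $|u|$, and $u\wedge v$ is the last common ancestor of $u$ and $v$. We use two assumptions.

\begin{itemize}
\item[(A)] \textbf{Bounded and elliptic offspring.} There are $D\ge2$ and $\eps_0>0$ such that every $\nu\in\operatorname{supp}\Lambda$ is carried by $\{0,\dots,D\}$ and satisfies $\nu(0),\nu(1),\nu(2)\ge\eps_0$.
\item[(B)] \textbf{Regularity of $\Lambda$.} There are $\alpha,c>0$ such that $\Lambda(\{\nu':\|\nu'-\nu\|\le r\})\ge cr^\alpha$ for all $\nu\in\operatorname{supp}\Lambda$ and $r\in(0,1]$.
\end{itemize}
Assumption (A) is in force throughout. Assumption (B) is needed in one regime only. It holds, for instance, whenever $\Lambda$ has finite support.

Let $f_\nu$ be the generating function of $\nu$. The envelope $\Phi=\max_{\nu\in\operatorname{supp}\Lambda}f_\nu$ is strictly convex, so $s/\Phi(s)$ attains its maximum $x_*$ at a unique point $g>0$. We define the \emph{normalised environment} by
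\begin{equation}\label{eq:norm}
f_k(s)=\frac{x_*}{g}f_{\mu_k}(gs),\qquad m_k=f_k'(1),\qquad S_k=\sum_{j<k}\log m_j .
\end{equation}
Note that $f_k(1)\le1$, and that the inequality may be strict.

\begin{definition}
The law $\Lambda$ is \emph{Brownian} if $f_0(1)=m_0=1$ almost surely. It is of \emph{Sinai type} if it is not Brownian, $f_0(1)=1$ almost surely and $\bE[\log m_0]=0$. It is \emph{localised} in all other cases.
\end{definition}

In the Sinai case, three generations matter. With $R=\log n$, let
\begin{align*}
\tau&=\min\{k: S_k-\min\nolimits_{j\le k}S_j\ge R\},&
\sh_n&=\min\{k\ge\tau:\max\nolimits_{\tau\le j\le k}S_j-S_k\ge R\},\\
\sB_n&=\text{the first maximiser of $S$ on }[\tau,\sh_n],&
\sa_n&=\max\{k\le\sB_n:S_k\le S_{\sB_n}-R\}.
\end{align*}
Thus $\sB_n$ is the summit of the first hill of $S$ of height $R$, and $\sa_n,\sh_n$ are the two points lying $R$ below it. Let $\mathfrak a<\mathfrak b<\mathfrak h$ be the same functionals of a standard Brownian motion, with $R=1$.

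\subsection{Statement of the main results}

Convergence of measured metric spaces is in the Gromov-Hausdorff-Prokhorov (GHP) sense. The CRT is the tree coded by twice the normalised Brownian excursion.

\begin{theorem}\label{th:main}
Assume {\rm(A)}.
\begin{itemize}
\item[(i)] Let $\Lambda$ be Brownian and $\sigma^2=\bE[f_0''(1)]$. For $\bP$-almost all $\bmu$, the tree $(\cT_n,\sigma n^{-1/2}d_n,\pi_n)$ converges in distribution to the CRT.
\item[(ii)] Let $\Lambda$ be of Sinai type, and let $U,U'$ be independent uniform vertices of $\cT_n$. In probability with respect to the environment, the tree and the two vertices,
\[
\frac1{(\log n)^2}\big(|U\wedge U'|-\sa_n,\ |U|-\sB_n,\ H_n-\sh_n\big)\longrightarrow(0,0,0).
\]
Moreover, $\mathbf{Var}(\log m_0)(\log n)^{-2}(\sa_n,\sB_n,\sh_n)$ converges in distribution to $(\mathfrak a,\mathfrak b,\mathfrak h)$, and the Laplace transform of $\mathfrak h$ is $t\mapsto(\cosh\sqrt{2t})^{-2}$.
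\item[(iii)] Let $\Lambda$ be localised and satisfy {\rm(B)}. For $\bP$-almost all $\bmu$, in probability,
\[
\big(\cT_n,H_n^{-1}d_n,\pi_n\big)\longrightarrow\big([0,1],|\cdot|,\delta_1\big),
\]
the root corresponding to $0$. Moreover, there is $c>0$ such that, for every $\eps>0$, we have $n^c\le H_n\le\eps n$ with probability tending to one.
\end{itemize}
\end{theorem}

In case (ii), any fixed number of uniform vertices span a broom. It has a handle of length about $\sa_n$, followed by one bristle of length about $\sB_n-\sa_n$ for each vertex. No rescaling therefore gives a non-trivial compact limit. In particular, under (A) and (B), \emph{Aldous' theorem holds if and only if $\Lambda$ is Brownian}.

In case (iii), the exponent of the height depends on $\Lambda$.

\begin{theorem}\label{th:height}
Let $\Lambda$ be localised and satisfy {\rm(A)} and {\rm(B)}. For $\bP$-almost all $\bmu$, the following limits hold in probability.
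\begin{itemize}
\item[(i)] Suppose that $\bP(\bar\mu_0>1)>0$ and $\bP(\bar\mu_0<1)>0$. Let $\kappa>0$ solve $\bE[\bar\mu_0^{\,\kappa}]=1$ if $\bE[\log\bar\mu_0]<0$, and $\bE[\bar\mu_0^{-\kappa}]=1$ if $\bE[\log\bar\mu_0]>0$. Then $\log H_n/\log n\to\kappa/(1+\kappa)$.
\item[(ii)] If $\Phi$ is differentiable at $g$, then $\log H_n/\log n\to1$.
\end{itemize}
\end{theorem}

\subsection{The three classes of environments}

If $\operatorname{supp}\Lambda$ contains a law of mean at least $1$ and a law of mean at most $1$, then $\Phi(s)\ge s$ for all $s$. Hence $x_*=g=1$ and $f_k=f_{\mu_k}$. So the strictly critical environments of \cite{CKM} are Brownian, and every other critical environment ($\bE[\log\bar\mu_0]=0$) is of Sinai type. A constant environment is always Brownian.

As an example, consider percolation on the $D$-ary tree, where the edges of level $k$ are open with probability $p_k$. Take the $p_k$ i.i.d., with finitely many possible values in $(0,1)$. If $p_0$ is constant, the cluster of the root conditioned on its size converges to the CRT, whatever that constant. If $p_0$ is not constant, it never does, because $(1-p+pg)^D$ is strictly monotone in $p$ unless $g=1$. The environment is then of Sinai type if $\bE[\log(Dp_0)]=0$, and localised otherwise. When all values of $Dp_0$ lie strictly on one side of $1$, the height is $n^{1-o(1)}$.

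\section{Sketch of proof and discussion}

\subsection{Backbone of the proof}

\textbf{1. The localised class.} A branch of length $h$ costs $e^{-\gamma h}$, where $\gamma$ is a Lyapunov exponent, and the localised class is exactly the class where $\gamma>0$. To each generation $k$ we attach an energy $\vartheta_k$, such that storing $n$ vertices near generation $k$ costs about $e^{-n\vartheta_k}$. The tree thus tries to minimise $\gamma k+n\vartheta_k$. The cost is linear in the mass, so sharing the mass between two distant places wastes part of the journey to the higher one. This gives the segment and the atom, without any need to know whether the minimiser is unique.

Two estimates are needed. For the upper bound, a branch must keep the cost $\gamma$ per generation even when the subtrees attached to it are encouraged to be large (Proposition~\ref{prop:lyap}). For the lower bound, we must pass from the blow-up of a generating function to one prescribed coefficient (Proposition~\ref{prop:lower}).

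\medskip\noindent
\textbf{2. The Sinai class.} The population follows $e^{S_k}$, so it can reach size $n$ on the first hill of height $\log n$. The conditioning forces it to be small at generation $\sa_n$. We never compute the probability of this bottleneck, but compare every scenario with it (Lemma~\ref{lem:doubling}). We also show that, in any environment, the size of a tree of polylogarithmic height has a smooth distribution (Lemma~\ref{lem:smooth}).

\medskip\noindent
\textbf{3. The Brownian class.} Here we start from the theorem of \cite{CKM} and pass to the exact size by a smoothing argument. This part completes the classification; the new phenomena are in (ii) and (iii).

\subsection{Discussion of the existing literature}

For branching processes in random environment we refer to \cite{KV}, and for size-conditioned trees in a constant environment to \cite{Janson}. Beyond \cite{CKM}, Blanc-Renaudie and Kammerer \cite{BK} obtain GHP limits of trees in varying environment whose generation sizes have a scaling limit. Boenkost, Foutel-Rodier and Schertzer \cite{BFS} describe the genealogy of one generation in nearly critical environments. Neither work conditions on the total size, and both concern regimes where the mean population does not fluctuate on an exponential scale. For the annealed critical process conditioned to survive, see \cite{AGKV}.

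For geometric offspring distributions, which (A) excludes, the contour of $\cT_n$ is an excursion of a random walk in random environment. The closest earlier work is in that setting. Gantert and Peterson \cite{GP} found the exponents $\kappa/(1+\kappa)$ and $1$ for the maximal displacement of bridges of transient walks, and Theorem~\ref{th:height} is an analogue of their result. The scale $(\log n)^2$ is Sinai's \cite{Sinai}; see also \cite{CP} for return probabilities and \cite{NP} for the hills of a Brownian motion. For other offspring distributions the contour is not a Markov chain, and the tools of reversible chains are lost.

The competition between the cost of travel and the quality of a trap is an idea that we borrow from Brownian motion among obstacles \cite{Sznitman}. The use of invariant measures and finite windows in Section~\ref{sec:loc} is inspired by the theory of random Schr\"odinger operators.

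\subsection{Open questions}

\textbf{Unbounded offspring.} We expect the trichotomy to persist under suitable exponential moments. With heavy tails, condensation at one vertex should compete with localisation.

\medskip\noindent
\textbf{Finer asymptotics.} In Theorem~\ref{th:height}(i), one may ask for the limit law of $H_n/n^{\kappa/(1+\kappa)}$. In Theorem~\ref{th:height}(ii) with $\Lambda$ finitely supported, the analogy with \cite{Sznitman} suggests the order $n/(\log n)^3$. We also do not know whether (B) can be removed.

\subsection{Plan}

Section~\ref{sec:basic} collects elementary facts. Section~\ref{sec:loc} proves Theorems~\ref{th:main}(iii) and~\ref{th:height}. Sections~\ref{sec:sinai} and~\ref{sec:brown} prove parts (ii) and (i) of Theorem~\ref{th:main}. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$.

\section{Basic properties}\label{sec:basic}

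From now on we only use the normalised environment. We denote by $\Lambda$ the law of $f_0$, by $K$ its compact support, and we set $f^*=\max_{f\in K}f$. After decreasing $\eps_0$, the coefficients of $1,s,s^2$ in each $f\in K$ are at least $\eps_0$. By construction,
\begin{equation}\label{eq:env}
f^*(1)=1,\qquad f^*(s)>s\quad\text{for }s\ne1.
\end{equation}

Let $t$ be a finite plane tree whose root is placed at generation $k$. Its \emph{weight} $w_k(t)$ is the product, over its vertices $v$, of the coefficient of $s^{c(v)}$ in $f_{|v|}$, where $c(v)$ is the number of children of $v$. By \eqref{eq:norm}, $w_0(t)=g^{-1}x_*^{|t|}\rP_\bmu(\cT=t)$. So the law of $\cT_n$ is proportional to $w_0$ on trees of size $n$.

Let $w_k(r)$ be the total weight of trees of size $r$. Let $G_k^\ell(x)$ be the sum of $w_k(t)x^{|t|}$ over the trees with no vertex beyond generation $\ell$. Then
\[
G^\ell_{\ell+1}(x)=0,\qquad G_k^\ell(x)=xf_k\big(G_{k+1}^\ell(x)\big).
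\]
For $|x|\le1$ we set $G_k(x)=\lim_\ell G_k^\ell(x)$, and we write $G_k=G_k(1)\in[\eps_0,1]$.

Marking a vertex at generation $j$ gives the \emph{spine formula}: the weighted sum over marked trees rooted at generation $i$ equals
\begin{equation}\label{eq:spine}
G_j^\ell(x)\prod_{k=i}^{j-1}xf_k'\big(G_{k+1}^\ell(x)\big).
\end{equation}
The factor of index $k$ accounts for the ancestor at generation $k$ of the marked vertex, and for the subtrees of its other children. We call these subtrees \emph{bushes}.

Set $F_k(y)=f_k(1)-f_k(1-y)$. Since $f_k'\ge\eps_0$ and $2\eps_0\le f_k''\le C$ on $[0,1]$, we have for $y\in(0,1]$
\begin{equation}\label{eq:F}
F_k(y)\ge\eps_0y,\qquad F_k(y)\ge yf_k'(1-y)+\eps_0y^2,\qquad \eps_0y^2\le m_ky-F_k(y)\le Cy^2.
\end{equation}
Consequently, as in \cite{Agresti},
\begin{equation}\label{eq:agresti}
c\le\frac1{F_k(y)}-\frac1{m_ky}\le C.
\end{equation}

\begin{lemma}\label{lem:pert}
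There is $c_0>0$ with the following property. Let $i<\ell$, $q_\ell=\hat q_\ell\in[0,1]$ and $t_k\ge0$. For $i\le k<\ell$, put $q_k=f_k(q_{k+1})$ and $\hat q_k=e^{t_k}f_k(\hat q_{k+1})$. If
\[
\sum_{k=j}^{\ell-1}t_k\prod_{r=j}^{k-1}f_r'(q_{r+1})\le\frac{c_0}{\ell-i}\qquad\text{for all }i\le j<\ell,
\]
then $\hat q_i\le2$.
\end{lemma}

\begin{proof}
Let $\Delta_k=\hat q_k-q_k\ge0$, and suppose that $\Delta_k\le1/(\ell-i)$ for all $k>j$. Then, for $k\ge j$,
\[
\Delta_k\le Ct_k+\Big(1+\frac C{\ell-i}\Big)f_k'(q_{k+1})\Delta_{k+1}.
\]
Iterating gives $\Delta_j\le Ce^Cc_0/(\ell-i)$. For $c_0$ small, the claim follows by downward induction on $j$.
\end{proof}

When $f_k(1)=1$ for all $k$, the weights are probabilities. We then write $\rP_k$ for the law of the tree rooted at generation $k$, and $Z_j$ for its number of vertices at generation $j$.

\begin{lemma}\label{lem:modulus}
Suppose that $f_k(1)=1$ for all $k$ and that $\cT$ is almost surely finite. For each $c_1\in(0,1)$ there is $c>0$ such that, for $|z|\le1$ with argument $t\in[-\pi,\pi]$,
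\[
1-\big|\rE_k[z^{|\cT|}]\big|\ge c\,\rP_k\big(c_1\le|t|(|\cT|-1)\le\pi\big).
\]
\end{lemma}

\begin{proof}
Call the event $E$ and its probability $p$. On $E$ we have $\operatorname{Re}z^{|\cT|-1}\le\cos c_1$. Hence
\[
\big|\eps_0+\rE_k[z^{|\cT|-1};E]\big|^2\le(\eps_0+p)^2-2\eps_0p(1-\cos c_1).
\]
Since $\rP_k(|\cT|=1)\ge\eps_0$, the remaining terms have total modulus at most $1-\eps_0-p$.
\end{proof}

\section{Proofs of Theorems \ref{th:main}(iii) and \ref{th:height}}\label{sec:loc}

In this section $\Lambda$ is localised, so one of the following holds:
\begin{itemize}
\item[(a)] $f_0(1)=1$ almost surely and $\bE[\log m_0]<0$;
\item[(b)] $\bP(f_0(1)<1)>0$;
\item[(c)] $f_0(1)=1$ almost surely and $\bE[\log m_0]>0$.
\end{itemize}
Fix $M$ with $\eps_0(M-1)\ge4$. Since $f(s)\ge\eps_0s^2$, for $x\ge1$ a value above $M$ is mapped to a value above $M$. Therefore
\begin{equation}\label{eq:propagate}
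G_i^\ell(x)\le M\quad\Longrightarrow\quad G_k^\ell(x)\le M\ \text{ for all }k\ge i.
\end{equation}

\subsection{The Lyapunov exponent}

Define $\gamma=-\bE[\log f_0'(G_1)]$.

\begin{lemma}\label{lem:gamma}
\begin{itemize}
\item[(i)] We have $\gamma>0$.
\item[(ii)] Let $\pi$ be a probability measure on $[0,M]$ that is invariant for the Markov chain $s\mapsto f(s)$, $f\sim\Lambda$. In cases (a) and (b), $\pi$ is the law of $G_0$. In case (c), it is a mixture of this law and $\delta_1$.
\item[(iii)] There are $\theta,C>0$ such that $\bP\big(\prod_{j<k}f_j'(G_{j+1})\ge t\big)\le Ct^{-\theta}$ for all $k\ge0$ and $t>0$. One may take any $\theta<\kappa$ in the setting of Theorem~\ref{th:height}(i), and any $\theta>0$ in that of Theorem~\ref{th:height}(ii).
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) the process dies out, so $G_k=1$ and the product in (iii) is $e^{S_k}$. Then (i) is clear, and (iii) holds for any $\theta$ with $\bE[m_0^\theta]\le1$.

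In the other two cases, $(1-G_0)^{-1}$ has a finite moment of some order $\theta>0$. In case (c), \eqref{eq:agresti} gives $(1-G_0)^{-1}\le C\sum_{j\ge0}e^{-S_j}$, so any $\theta$ with $\bE[m_0^{-\theta}]<1$ works. In case (b), take $c$ small and let $J$ be the first index with $f_J(1)\le1-c$, a geometric variable. From $1-G_k\ge\eps_0(1-G_{k+1})$ we get $1-G_0\ge c\,\eps_0^J$.

In the setting of Theorem~\ref{th:height}(ii), $f^*$ has derivative $1$ at $1$. Any $f\in K$ with $f(1)=1$ then has $f'(1)=1$, so we are in case (b). For each $\eta>0$ there is $y_0>0$ such that
\[
1-G_k\ge1-f^*(G_{k+1})\ge e^{-\eta}\min(y_0,1-G_{k+1}).
\]
Thus $1-G_0\ge c_\eta e^{-\eta J}$, and all negative moments are finite.

Now let $(f_k,s_k)$ be any stationary sequence with $s_k=f_k(s_{k+1})\in[0,1)$. By \eqref{eq:F},
\begin{equation}\label{eq:cobound}
\frac{1-s_k}{1-s_{k+1}}\ge f_k'(s_{k+1})+\eps_0(1-s_{k+1}).
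\end{equation}
Take logarithms and average over $k<\ell$. The left-hand side telescopes and tends to $0$ in probability. By the ergodic theorem, $\lim_\ell\ell^{-1}\sum_{k<\ell}\log f_k'(s_{k+1})<0$ almost surely. With $s_k=G_k$, this proves (i) in cases (b) and (c). Also, \eqref{eq:cobound} bounds the product in (iii) by $(1-G_k)^{-1}$, which proves (iii). For a general such sequence, convexity gives
\[
0\le s_0-G_0^\ell(1)\le\prod_{k\le\ell}f_k'(s_{k+1})\longrightarrow0,
\]
so that $s_0=G_0$.

Finally, let $\pi$ be as in (ii). By \eqref{eq:env}, the chain started from any $s>1$ leaves $[0,M]$ with positive probability. So $\pi$ is carried by $[0,1]$. The set $[0,1)$ is absorbing, so the restrictions of $\pi$ to $[0,1)$ and to $\{1\}$ are both invariant. By the previous paragraph, the first is a multiple of the law of $G_0$. The measure $\delta_1$ is not invariant in case (b), and it is the law of $G_0$ in case (a).
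\end{proof}

\subsection{Traps and their energies}

Let $N$ be the smallest power of $2$ that is at least $n$, and let $W=\lceil(\log N)^5\rceil$. We say that a property holds \emph{eventually} if, $\bP$-almost surely, it holds for all large $N$. Define the \emph{energy} $\vartheta_k\in(0,C]$ and its running minimum by
\[
G_k^{k+W}(e^{\vartheta_k})=M,\qquad\lambda_h=\min_{0\le k\le h}\vartheta_k .
\]
Apply Lemma~\ref{lem:pert} with $q_k=G_k$ and $t_k=\lambda$. It shows that $\vartheta_0\le\lambda$ forces $\prod_{r=j}^{k-1}f_r'(G_{r+1})\ge c/(W^2\lambda)$ for some $0\le j\le k\le W$. By Lemma~\ref{lem:gamma}(iii),
\begin{equation}\label{eq:dos}
\bP(\vartheta_0\le\lambda)\le CW^2(W^2\lambda)^\theta .
\end{equation}
Hence we can fix $A\ge2$ such that $\lambda_N\ge3N^{-A}$ eventually.

On the other hand, $\lambda_{N^\beta}\to0$ almost surely for each $\beta>0$. Indeed, let $\lambda>0$. By \eqref{eq:env}, some finite composition of maps $e^\lambda f$, with $f\in K$, sends $0$ above $M$. The same is then true of all nearby sequences of polynomials, and one of them almost surely occurs somewhere in the environment.

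Let $\mathcal X_N=\{\exp(jN^{-A}):j\ge1\}$. The next proposition says that the cost of a branch is stable when $x$ is slightly larger than $1$, as long as the recursion does not blow up.

\begin{proposition}\label{prop:lyap}
The following holds $\bP$-almost surely. Consider any sequence of tuples $(N,x,i,j,\ell)$ such that $N\to\infty$, $x\to1$, and
\[
x\in\mathcal X_N,\qquad0\le i\le j-W,\qquad j\le\ell+1\le3N,\qquad G_i^\ell(x)\le M.
\]
Along this sequence,
\[
\frac1{j-i}\sum_{k=i}^{j-1}\log\Big(xf_k'\big(G^\ell_{k+1}(x)\big)\Big)\longrightarrow-\gamma .
\]
\end{proposition}

\begin{proof}
Write $s_k=G_k^\ell(x)$. In the order of decreasing $k$ this is a Markov chain, and $f_k$ is independent of $s_{k+1}$. Let $\varphi$ be continuous on $K\times[0,M]$, extended by $0$ for $s>M$, and let $\eta>0$. For a fixed tuple, Azuma's inequality gives
\[
\Big|\sum_{k=i}^{j-1}\Big(\varphi(f_k,s_{k+1})-\int\varphi(f,s_{k+1})\Lambda(\mathrm df)\Big)\Big|\le\eta(j-i)
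\]
except with probability $2e^{-cW}$. There are polynomially many tuples with $x\le2$. Apply the Borel-Cantelli lemma to countably many $\eta$ and to a dense countable set of functions $\varphi$. Almost surely, along any sequence as in the statement, every limit point of the empirical measure of $(f_k,s_{k+1})_{i\le k<j}$ has the form $\Lambda\otimes\pi$. Since $s_k=xf_k(s_{k+1})$ and $x\to1$, the measure $\pi$ is invariant. By Lemma~\ref{lem:gamma}(ii), it remains to exclude an atom of $\pi$ at $1$ in case (c).

Assume (c). Write $x=e^\lambda$ and $y_k=1-s_k$. Fix a large integer $B$, and call $\{y\le B\lambda\}$ the \emph{danger zone}. We claim that, for $\lambda\ge N^{-A}$ small enough in terms of $B$, the chain started in this zone exceeds $M$ within $C\log N$ steps with probability at least $c_B>0$.

By convexity, $y_k\le xm_ky_{k+1}-\lambda$. By \eqref{eq:env}, some $f\in K$ has $f'(1)\le1$. So the event $xm_k\le1+1/(2B)$ has probability bounded below. After $2B+1$ such steps, $y\le-\lambda$. From then on, $-y$ is multiplied by at least $m_k$ at each step. As $\bE[\log m_0]>0$, the claim follows.

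Start a trial of length $C\log N$ at the first visit to the zone, a new trial at the first visit after that trial ends, and so on. The chain survives $(\log N)^2$ trials with probability at most $\exp(-c_B(\log N)^2)$. Hence, eventually, for all tuples with $x$ close enough to $1$, the zone is visited at most $C(\log N)^3$ times between generations $j$ and $i$.

Let $\varphi(f,s)=\log\frac{1-f(s)}{1-s}$, which is continuous on $K\times[0,M]$. When $y_{k+1}>B\lambda$, \eqref{eq:F} gives $y_k\ge F_k(y_{k+1})-2\lambda\ge(1-C/B)F_k(y_{k+1})$. Therefore
\[
\varphi(f_k,s_{k+1})\le\log y_k-\log y_{k+1}+C/B.
\]
Over a run of such steps, the logarithms telescope to at most $A\log N$. There are at most $C(\log N)^3$ runs, and $(\log N)^4=o(W)$. Thus $\int\varphi\,\mathrm d(\Lambda\otimes\pi)\le C/B$ for every $B$, and this integral is non-positive. It equals $0$ if $\pi$ is the law of $G_0$, by stationarity, and it equals $\bE[\log m_0]>0$ if $\pi=\delta_1$. So $\pi$ has no atom at $1$.
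\end{proof}

We now show that the energies control all trees of height at most $h$. For $h\le N$, set
\[
x_h=\exp\big((\lfloor N^A\lambda_h\rfloor-1)N^{-A}\big).
\]
Eventually, $x_h$ belongs to $\mathcal X_N$, is non-increasing in $h$, and satisfies $x_h^{-n}\le Ce^{-n\lambda_h}$.

\begin{proposition}\label{prop:upper}
Let $\beta>0$. Eventually, $G_0^h(x_h)\le M$ for all integers $h\in[N^\beta,N]$.
\end{proposition}

\begin{proof}
Let $x'=x_h\exp(N^{-A})\in\mathcal X_N$. Then $x'\le e^{\lambda_h}$, and $x'\to1$ uniformly in $h$. Put $s_k=G_k^{k+W}(x')$, so that $s_k\le M$ for $k\le h$. For $k<h$, convexity and Proposition~\ref{prop:lyap} give
\[
s_{k+1}-G_{k+1}^{k+W}(x')\le M\prod_{r=k+1}^{k+W}x'f_r'\big(G_{r+1}^{k+W+1}(x')\big)\le Me^{-\gamma W/2}.
\]
Since $f_k\ge\eps_0$ and $e^{-\gamma W/2}=o(N^{-A})$, it follows that
\[
s_k\ge x'\big(f_k(s_{k+1})-Ce^{-\gamma W/2}\big)\ge x_hf_k(s_{k+1}).
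\]
Also $s_h\ge G_h^h(x_h)$. By downward induction, $G_k^h(x_h)\le s_k\le M$ for all $k\le h$.
\end{proof}

Conversely, a trap can store any prescribed number of vertices at the price given by its energy.

\begin{proposition}\label{prop:lower}
For $N$ large, every environment, every $k\ge W$ and every $1\le r\le N$,
\[
w_{k-W}(r)\ge\exp(-r\vartheta_k-W^2).
\]
\end{proposition}

\begin{proof}
Let $x=e^{\vartheta_k}$, $\hat w_j(r)=w_j(r)x^r$ and $I=\lceil2\log_2N\rceil$.

\textbf{Step 1.} We show that there is $C_1$ such that, for each integer $\rho\in[1,N]$,
\begin{equation}\label{eq:nogap}
\hat w_j(r)\ge e^{-C_1W}\quad\text{for some }j\in[k-I,k+W]\text{ and some }r\in(\rho,D\rho+1].
\end{equation}
Suppose not, and let $A_j=\sum_{r\le\rho}\hat w_j(r)$. If all the subtrees of the children of the root have size at most $\rho$, then the tree has size at most $D\rho+1$. Hence, for $j\in[k-I,k+W]$,
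\[
A_j\ge xf_j(A_{j+1})-\tau,\qquad\text{where }\tau=(DN+1)e^{-C_1W}.
\]
For $j\ge k$ we have $G_j^{k+W}(x)\le M$, so that
\[
\big(G_j^{k+W}(x)-A_j\big)_+\le C\big(G_{j+1}^{k+W}(x)-A_{j+1}\big)_++\tau .
\]
For $C_1$ large this gives $A_k\ge M-1$. Below $k$ we then have $A_j\ge\frac{\eps_0}2A_{j+1}^2$, whence $\frac{\eps_0}2A_{k-I}\ge2^{2^I}\ge2^{N^2}$. But $A_{k-I}\le x^\rho G_{k-I}\le C^N$, a contradiction.

\textbf{Step 2.} Giving the root one or two children yields
\begin{equation}\label{eq:glue}
\hat w_j(r+1)\ge\eps_0\hat w_{j+1}(r),\qquad\hat w_j(r+r'+1)\ge\eps_0\hat w_{j+1}(r)\hat w_{j+1}(r').
\end{equation}
Let $9W\le r\le N$ and $k-W\le j<k-I$. Apply \eqref{eq:nogap} with $\rho=\lfloor r/(4D)\rfloor$, and add a path of length at most $2W$ below the root. We obtain $r'\in[r/(4D),r/2]$ with $\hat w_{j+1}(r')\ge e^{-CW}$. By \eqref{eq:glue},
\[
\hat w_j(r)\ge e^{-CW}\hat w_{j+1}(r-r'-1).
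\]
Start from $j=k-W$. After $O(\log N)$ such steps the size is below $9W$, and we finish with a path, of weight at least $\eps_0^{9W}$. Thus $\hat w_{k-W}(r)\ge e^{-CW\log N}\ge e^{-W^2}$.
\end{proof}

The last ingredient is that better traps keep appearing. This is the only place where we use (B). Set
\[
\xi=\frac2\theta\Big(1+\frac1\theta\Big),\qquad\zeta=(\alpha+2)\xi .
\]

\begin{lemma}\label{lem:improve}
Let $L=N^\beta$, with $\beta>0$ and $\beta(1+\zeta)<1$. Eventually, $\lambda_{L^{1+\zeta}}\le\lambda_L-L^{-\zeta}$.
\end{lemma}

\begin{proof}
Let $\lambda=\inf\{u:\bP(\vartheta_0\le u)\ge L^{-1-1/\theta}\}$. Since $N$ runs over powers of $2$, the Borel-Cantelli lemma gives $\lambda_L\ge\lambda$ eventually. By \eqref{eq:dos}, $\lambda\ge L^{-\xi}$ for large $N$. Put $\delta=\lambda/(2W+4)$ and $x'=e^{\lambda-\delta}$.

Suppose that $\vartheta_0\le\lambda$. Let $Q$ be the probability measure proportional to $w_0(t)e^{\lambda|t|}$ on trees of height at most $W$. Let $j$ be the first generation whose size $Z_j$ has the largest $Q$-mean. This mean is at least that of $|t|/(W+1)$, so Jensen's inequality gives
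\[
\sum_tw_0(t)\,x'^{\,|t|}\,e^{\delta(W+1)Z_j}\ge G_0^W(e^\lambda)\ge M.
\]
The left-hand side is the value at generation $0$ of the recursion with parameter $x'$, in which $s=G_j^W(x')$ is replaced by $e^{\delta(W+1)}s$.

Insert a new generation just before generation $j$, with polynomial $f$. If $f(s)\ge se^{-\lambda/2}$, then $x'f(s)\ge e^{\delta(W+1)}s$, and the new environment satisfies $G_0^{W+1}(x')\ge M$. The condition on $f$ is automatic if $s\ge M$. If $\eps_0\le s\le M$, it holds for all $f$ within distance $c\lambda$ of a polynomial attaining $f^*(s)\ge s$. By (B), it has probability at least $c\lambda^\alpha$. Keeping only the most likely value of $j$, we get
\[
\bP\big(G_0^{W+1}(x')\ge M\big)\ge L^{-1-1/\theta}\,\frac{c\lambda^\alpha}{W+1}\ge L^{-1-(\alpha+1)\xi}.
\]
Let $h=\lfloor L^{1+\zeta}\rfloor$. Disjoint windows are independent, so eventually some $k\le h/2$ satisfies $G_k^h(x')\ge G_k^{k+W+1}(x')\ge M$. By Proposition~\ref{prop:upper} and \eqref{eq:propagate}, $x_h\le x'$. Therefore $\lambda_h\le\lambda-\delta+2N^{-A}\le\lambda_L-L^{-\zeta}$.
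\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Fix $\beta_0>0$ with $\beta_0(1+\zeta)(1+2\zeta)<1$. Set $L_1=N^{\beta_0}$, $L_2=L_1^{1+\zeta}$ and
\[
V(h)=\min_{k\le h}(\gamma k+n\vartheta_k)=\min_{k\le h}(\gamma k+n\lambda_k).
\]
All statements below hold eventually, and the terms $o(h)$ are uniform in $h\in[L_2,N]$.

\textbf{Step 1: the normalising constant.} We prove that
\begin{equation}\label{eq:Zlower}
w_0(n)\ge\exp(-V(h)-o(h))\qquad\text{for }L_2\le h\le N.
\end{equation}
Let $k$ minimise $\gamma k+n\vartheta_k$ on $[0,h]$. Lemma~\ref{lem:improve} gives $n\lambda_{L_1}>n\lambda_{L_2}+\gamma L_2\ge V(h)$, so $k>L_1$. Also $\gamma k\le V(L_2)=o(n)$.

Fix an integer $b$, and let $G_j^{(b)}=\sum_{r\le b}w_j(r)$. Take a spine up to generation $k-W$ whose bushes have size at most $b$. It uses $o(n)$ vertices. Graft at its tip a tree that brings the total size to $n$. Each tree is obtained at most $n$ times, so Proposition~\ref{prop:lower} gives
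\[
n\,w_0(n)\ge e^{-n\vartheta_k-W^2}\prod_{j<k-W}f_j'\big(G^{(b)}_{j+1}\big).
\]
By the ergodic theorem, the product is $e^{-\gamma_bk+o(k)}$, where $\gamma_b\to\gamma$ as $b\to\infty$. This proves \eqref{eq:Zlower}.

\textbf{Step 2: the height.} Let $L=N^\beta\ge L_2$ with $\beta(1+2\zeta)<1$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:improve}, the trees of size $n$ and height at most $L$ have total weight at most
\begin{equation}\label{eq:low}
Ce^{-n\lambda_L}\le C\exp\big(-V(L^{1+\zeta})+\gamma L^{1+\zeta}-nL^{-\zeta}\big).
\end{equation}
As $nL^{-\zeta}\gg L^{1+\zeta}$, this is $o(w_0(n))$. So $H_n>N^\beta$ with probability tending to one.

Now let $L_2<h<n$. Consider the trees of size $n$ and height $h$ with a marked vertex at generation $h$. Apply \eqref{eq:spine} with $x=x_h$ and $\ell=j=h$. By Propositions~\ref{prop:lyap} and~\ref{prop:upper}, their total weight is at most
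\begin{equation}\label{eq:high}
\exp(-\gamma h-n\lambda_h+o(h)).
\end{equation}
Since $w_0(n)\ge e^{-o(n)}$, this shows that $H_n/n\to0$ in probability.

\textbf{Step 3: no long bushes.} Fix $\eps\in(0,1/4)$ and let $u=\lceil\eps h\rceil$. Call a bush attached at generation $j$ \emph{long} if it reaches generation $j+u+1$. To count marked trees with a long bush at $j$, mark a second vertex in that bush. In \eqref{eq:spine}, the factor $xf_j'(G^h_{j+1}(x))$ is then replaced by at most
\[
xf_j''\big(G^h_{j+1}(x)\big)\,M\prod_{k=j+1}^{j+u}xf_k'\big(G^h_{k+1}(x)\big).
\]
By Proposition~\ref{prop:lyap}, this multiplies \eqref{eq:high} by $e^{-\eps\gamma h+o(h)}$. After summing over $j$, these trees weigh at most $\exp(-V(h)-\eps\gamma h+o(h))$.

\textbf{Step 4: the mass is at the tip.} Let $h'=\lfloor(1-\eps)h\rfloor$ and $j_0=h'-u$. Consider the marked trees with no long bush in which the bushes attached below generation $j_0$ contain at least $\eps n$ vertices. These bushes stay below generation $h'$. Give the factor $x'=x_{h'}\ge x$ to each of their vertices, and the factor $x=x_h$ to every other vertex. Each such tree receives a total factor of at least $x^{(1-\eps)n}x'^{\,\eps n}$. So their weight is at most
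\[
x^{-(1-\eps)n}x'^{\,-\eps n}\,M\prod_{k<j_0}x'f_k'\big(G^{h'}_{k+1}(x')\big)\prod_{k=j_0}^{h-1}xf_k'\big(G^h_{k+1}(x)\big).
\]
By Propositions~\ref{prop:lyap} and~\ref{prop:upper}, this is at most $\exp(-\gamma h-(1-\eps)n\lambda_h-\eps n\lambda_{h'}+o(h))$. Now
\[
\gamma h+(1-\eps)n\lambda_h+\eps n\lambda_{h'}=(1-\eps)(\gamma h+n\lambda_h)+\eps(\gamma h'+n\lambda_{h'})+\eps\gamma(h-h')\ge V(h)+\eps^2\gamma h.
\]

Divide the bounds of Steps 3 and 4 by \eqref{eq:Zlower}, and sum over $h>L_2$. The sum tends to $0$. So, with probability tending to one, every vertex of $\cT_n$ is within distance $\eps H_n+1$ of a path from the root to a highest vertex. Moreover, all but $\eps n+H_n\le2\eps n$ vertices are within distance $4\eps H_n$ of the tip of this path. The GHP distance to $([0,1],|\cdot|,\delta_1)$ is then $O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
In case (ii), $\theta$ is arbitrarily large, so $\zeta$ is arbitrarily small. Step 2 above then applies to every $\beta<1$.

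In case (i), we have $f_k=f_{\mu_k}$. We claim that, almost surely, for each fixed $\beta\in(0,1)$,
\begin{equation}\label{eq:poly}
\lambda_{N^\beta}=N^{-\beta/\kappa+o(1)}.
\end{equation}
The lower bound follows from \eqref{eq:dos} with $\theta$ close to $\kappa$.

For the upper bound, let $\lambda$ be a negative power of $N$, and run the recursion at $x=e^\lambda$ down from generation $W$. Suppose that the first $j_1$ means have product at most $c\lambda$. The value reached is then at least $1-c\lambda$, because $1-f(1-y)\le f'(1)y$. For $c$ small, it exceeds $1+\lambda/2$ one step later. If the next $j_2$ means have product at least $2M/\lambda$, the value exceeds $M$, and so $\vartheta_0\le\lambda$. For suitable $j_1,j_2=O(\log N)$, one of these two independent events has probability at least $1/2$, by the law of large numbers. The other has probability $\lambda^{\kappa+o(1)}$, by Cram\'er's theorem. Independence of disjoint windows gives \eqref{eq:poly}.

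Let $\beta=\kappa/(1+\kappa)$, and take $\beta_0$ small. By \eqref{eq:Zlower} at $h=N^\beta$ and \eqref{eq:poly}, $w_0(n)\ge\exp(-N^{\beta+o(1)})$. Heights above $N^{\beta+\eps}$ are negligible by \eqref{eq:high}. Heights below $N^{\beta-\eps}$ have total weight at most $C\exp(-n\lambda_{N^{\beta-\eps}})=\exp(-N^{\beta+\eps/\kappa+o(1)})$, which is negligible too.
\end{proof}

\section{Proof of Theorem \ref{th:main}(ii)}\label{sec:sinai}

Here $f_k(1)=1$, and $S$ is a centred, non-degenerate random walk with bounded steps. We write $f_{k,\ell}=f_k\circ\dots\circ f_{\ell-1}$ for the generating function of $Z_\ell$ under $\rP_k$.

\subsection{Two estimates in a fixed environment}

Let $s\in[0,1)$ and $y_k=1-f_{k,\ell}(s)$, so that $y_k=F_k(y_{k+1})$. From \eqref{eq:F} and \eqref{eq:agresti},
\begin{gather}
cy_{k+1}\le\log\frac{m_ky_{k+1}}{y_k}\le Cy_{k+1},\label{eq:S1}\\
m_ke^{-Cy_{k+1}}\le f_k'(1-y_{k+1})\le\frac{y_k}{y_{k+1}}e^{-cy_{k+1}},\label{eq:S2}\\
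\frac1{y_k}\le\frac{C(\ell-k+1)}{1-s}\exp\Big(S_k-\min_{[k,\ell]}S\Big).\label{eq:S3}
\end{gather}
Multiplying the upper bounds in \eqref{eq:S2} gives
\begin{equation}\label{eq:S4}
(1-s)f_{k,\ell}'(s)\le y_k\exp\Big(-c\sum_{j=k+1}^\ell y_j\Big).
\end{equation}

\begin{lemma}\label{lem:doubling}
For all $i\le\ell$ and $s\in[0,1)$,
\[
(1-s)f_{i,\ell}''(s)\le Cf_{i,\ell}'(s),\qquad f_{i,\ell}'(s)\le(1-s)^{-C}\,\rP_i(Z_\ell=1),
\]
and
\begin{equation}\label{eq:single}
\rP_i(Z_\ell=1)\ge(\ell-i+2)^{-C}\exp\Big(-C\big(S_i+S_\ell-2\min_{[i,\ell]}S\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule and \eqref{eq:S4},
\[
(1-s)\frac{f_{i,\ell}''(s)}{f_{i,\ell}'(s)}\le C\sum_{k=i+1}^\ell(1-s)f_{k,\ell}'(s)\le C\sum_{k=i+1}^\ell y_k\exp\Big(-c\sum_{j=k+1}^\ell y_j\Big).
\]
The last sum is bounded by comparison with $\int_0^\infty e^{-cu}\mathrm du$, since $y_k\le1$. Integrating in $s$ gives the second inequality, as $f_{i,\ell}'(0)=\rP_i(Z_\ell=1)$.

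For \eqref{eq:single}, take $s=0$. By \eqref{eq:S2}, $f_{i,\ell}'(0)\ge\exp(S_\ell-S_i-C\sum_{k=i+1}^\ell y_k)$. By \eqref{eq:S1}, $\sum_{k=i+1}^\ell y_k\le C(S_\ell-S_i-\log y_i)$. We conclude with \eqref{eq:S3}.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $L$ be large, and replace $f_L$ by the constant $1$, so that no vertex lies beyond generation $L$. For all $k\le L$ and $r\ge1$, the probabilities $p_k(r)=\rP_k(|\cT|=r)$ satisfy
\[
p_k(r)\le\frac{CL^5}r,\qquad|p_k(r+1)-p_k(r)|\le\frac{CL^9}{r^2}.
\]
\end{lemma}

\begin{proof}
Fix $t\in[-\pi,\pi]\setminus\{0\}$ and let $\rho=\max(1,\lfloor1/(D|t|)\rfloor)$. Call a vertex \emph{medium} if the size of its subtree lies in $(\rho,D\rho+1]$. Let $y_j=1-|\rE_j[e^{it|\cT|}]|$. By Lemma~\ref{lem:modulus}, a vertex of generation $j$ is medium with probability at most $Cy_j$. (If $|t|>1/D$ and $j<L$, use $\rP_j(|\cT|=2)\ge\eps_0^2$ to see that $y_j\ge c$. Vertices of generation $L$ are never medium.)

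Let $T$ be the first generation $j$ with $Z_jy_j\ge L^2$, and let $q\in\{1,2\}$. On $\{T=j\}$, condition on the tree up to generation $j$ and expand $|\cT|^q$ in terms of the sizes of the $Z_j$ subtrees. Each term contains at least $Z_j-2$ free factors $\rE_j[e^{it|\cT|}]$. As $|\cT|\le D^{L+1}$,
\[
\big|\rE_k[|\cT|^qe^{it|\cT|};T<\infty]\big|\le D^{2L+2}e^{2-L^2}\le1.
\]

On $\{Z_jy_j<L^2\}$, the number of medium vertices of generation $j$ is binomial with mean at most $CL^2$. So, on $\{T=\infty\}$ and outside an event of probability $(L+1)e^{-L^2}$, there are at most $CL^3$ medium vertices in all. The vertices whose subtree has size larger than $\rho$ form a tree, possibly empty, of height at most $L$ and with medium leaves. There are thus at most $CL^4$ of them, and $|\cT|\le C\rho L^4$. Altogether,
\[
\big|\rE_k[|\cT|^qe^{it|\cT|}]\big|\le\min\big(D^{L+1},CL^4/|t|\big)^q .
\]
By Fourier inversion, $rp_k(r)\le CL^5$ and $|(r+1)^2p_k(r+1)-r^2p_k(r)|\le CL^9$. The lemma follows.
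\end{proof}

One term of a sum of $j$ integers is at least the average. Hence, if $Y_1,\dots,Y_j$ are independent and each has one of the laws $p_k$, then
\begin{equation}\label{eq:local}
\rP(Y_1+\dots+Y_j=r)\le Cj^2L^5/r .
\end{equation}

\subsection{Typical environments}

We drop the index $n$ from $\sa_n,\sB_n,\sh_n$. Given $\delta,\eta,A>0$, set
\[
\sa^\pm=\sa\pm\lfloor\delta R^2\rfloor,\qquad\sh^-=\sh-\lfloor\delta R^2\rfloor,\qquad\sh^+=\min\{k>\sh:S_k\le S_\sB-(1+\eta)R\},
\]
and $L=\lceil AR^2\rceil$, $\chi=\log L$, $q=\rP_0(Z_\sa=1)$.

\begin{lemma}\label{lem:typical}
The convergence in distribution stated in Theorem~\ref{th:main}(ii) holds. Moreover, one can choose $\eta$ and $A$ in terms of $\delta$ so that the probability of the following events tends to $1$ as $n\to\infty$ and then $\delta\to0$.
\begin{itemize}
\item[\rm(E1)] $\sa^-\ge0$, $\ \sa^+\le\sB-\delta R^2$, $\ \sB\le\sh^-$, $\ \sh^+\le\sh+\delta R^2<L$, and $S\le S_\sB$ on $[\sa,\sh^+]$.
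\item[\rm(E2)] For $k\le\sh^-$, $\ \min\{S_k-\min_{[0,k]}S,\ S_k-\min_{[k,\sh^-]}S\}\le(1-2\eta)R$.
\item[\rm(E3)] If $\sa\le j\le k\le\sh^+$, and $j\ge\sa^+$ or $|k-\sB|>\delta R^2$, then $S_k-S_j\le(1-2\eta)R$.
\item[\rm(E4)] $\min_{[\sa^-,\sa]}S\le S_\sa-\eta R$.
\item[\rm(E5)] $q\ge n^{-A}$ and $\rP_0(Z_L>0)\le qn^{-3}$.
\item[\rm(E6)] $\sum_{k=\sa}^{\sh^+}e^{S_k-S_\sB}\le C\chi$, and $\sum_{k=i}^\sB e^{S_i-S_k}\le C\chi$ whenever $S\ge S_i$ on $[i,\sB]$.
\end{itemize}
\end{lemma}

\begin{proof}
A Brownian motion $B$ almost surely has the following properties.
\begin{itemize}
\item We have $0<\mathfrak a<\mathfrak b<\mathfrak h$, and $B$ exceeds $B_\tau$ immediately after $\tau$.
\item On $[\mathfrak a,\mathfrak h]$, its maximum is attained only at $\mathfrak b$, and its minimum only at the endpoints.
\item It goes below $B_{\mathfrak h}$ immediately after $\mathfrak h$. It goes below $B_{\mathfrak a}$ immediately before $\mathfrak a$, since no local minimum lies exactly $1$ below a local maximum.
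\end{itemize}
So $(\mathfrak a,\mathfrak b,\mathfrak h)$ is almost surely a continuous functional of $B$, and Donsker's theorem applies. By L\'evy's theorem, $\tau$ and $\mathfrak h-\tau$ are independent copies of the hitting time of $1$ by $|B|$. This gives the Laplace transform.

For $B$, the quantities in (E2) and (E3) are continuous functions of the times, and they are strictly less than $1$ on the relevant compact sets (with $\mathfrak h$ in place of $\mathfrak h^+$). Thus (E1)--(E4) hold with high probability for $\eta$ small and $A$ large.

By \eqref{eq:single} and Donsker's theorem, $(\log q)/R$ is tight. Since $\rP_0(Z_L>0)\le\exp(\min_{[0,L]}S)$, (E5) holds with high probability for $A$ large.

For (E6), fix $i\le L$ and an integer $0\le u\le CL$. From any position in $[S_i+u,S_i+u+1)$, the walk goes below $S_i$ within $C(u+1)^2$ steps with probability at least $1/2$. So, except with probability $L^{-3}$, it visits this interval at most $C(u+1)^2\chi$ times before going below $S_i$. Take a union bound over $i$ and $u$, and sum against $e^{-u}$. This gives the second bound. The same argument for $-S$, in both directions of time, gives the first.
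\end{proof}

We now fix an environment satisfying (E1)--(E6); constants may depend on $\delta$. We replace $f_L$ by $1$. By (E5), this changes the probability of any event under $\rP_0$ by at most $qn^{-3}$. Put $z=L^2$.

We first observe that many vertices cannot be stored before $\sh^-$ and followed by a small generation: for all $i\le\ell\le\sh^-$,
\begin{equation}\label{eq:early}
\rP_i\Big(\sum_{k=i}^{\ell-1}Z_k\ge n^{1-\eta},\ Z_\ell\le z\Big)\le2^{z+1}\exp(-n^{\eta/2}).
\end{equation}
Indeed, take $s=1/2$. By \eqref{eq:S2}, \eqref{eq:S3} and (E2),
\[
\prod_{r=j}^{k-1}f_r'(1-y_{r+1})\le\min\big(e^{S_k-S_j},1/y_k\big)\le CLn^{1-2\eta}.
\]
Lemma~\ref{lem:pert} with $t_k=t=n^{-1+3\eta/2}$ gives $\rE_i[e^{t\sum_{k<\ell}Z_k}2^{-Z_\ell}]\le2$. Markov's inequality yields \eqref{eq:early}.

\subsection{A lower bound on the probability of size $n$}

\begin{proposition}\label{prop:sinailower}
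We have $\rP_0(|\cT|=n)\ge q\,n^{-1-o(1)}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: sizes of a given order.} We show that, for each $B\ge1$, there is $C_B$ such that
\begin{equation}\label{eq:order}
\rP_\sa\big(\rho/2\le|\cT|\le2\rho\chi^3\big)\ge L^{-C_B}\qquad\text{for all }\rho\in[nL^{-B},n].
\end{equation}
Let $i=\max\{k\le\sB:S_k\le S_\sB-\log\rho\}\ge\sa$. Then $\rho\le\rE_i[Z_\sB]\le C\rho$. By (E6),
\[
\frac{\rE_i[Z_\sB^2]}{\rE_i[Z_\sB]^2}\le C\sum_{k=i}^\sB e^{S_i-S_k}\le C\chi .
\]
The Paley-Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\rP_i(Z_\sB\ge\rho/2)\ge c/\chi .
\end{equation}
Under $\rP_i$, generation $\sh^+$ is reached with probability at most $Cn^{-\eta}$. By (E6), the mean number of vertices before that generation is at most $C\rho\chi$. Hence $\rP_i(\rho/2\le|\cT|\le\rho\chi^3)\ge c/\chi$.

On $[\sa,i]$ the minimum of $S$ is $S_\sa$, and $S_i-S_\sa\le B\chi+C$. By \eqref{eq:single} and \eqref{eq:early}, with $\rP_\sa$-probability at least $L^{-C_B}$ we have $Z_i=1$ and fewer than $n^{1-\eta}$ vertices before generation $i$. This proves \eqref{eq:order}.

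\textbf{Step 2: an exact size.} Let $I=\lceil\chi^5\rceil+1$, and let $Y_1,\dots,Y_I$ be independent with law $p_\sa$. We show that
\begin{equation}\label{eq:exact}
\rP(Y_1+\dots+Y_I=r)\ge n^{-1-o(1)}\qquad\text{uniformly in }r\in[n/2,n].
\end{equation}
By \eqref{eq:order} with $\rho=n/(16\chi^3)$, some $r_0\in[\rho/2,n/8]$ has $p_\sa(r_0)\ge L^{-C}/n$. By Lemma~\ref{lem:smooth}, $p_\sa\ge L^{-C}/(2n)$ on $[r_0,r_0+w]$, where $w=nL^{-C-11}$.

Reveal $Y_1,\dots,Y_{I-1}$ in turn, and follow the deficit $x=r-r_0-(Y_1+\dots+Y_j)$. While $x>w$, require the next variable to lie in $[x/(8\chi^3),x/2]$. By \eqref{eq:order}, this has probability at least $L^{-C'}$. After fewer than $I-1$ such steps, $x\in(w/2,w]$. Require the remaining variables among the first $I-1$ to equal $1$. The final deficit $x$ lies in $[0,w]$, and we require $Y_I=r_0+x$. The total probability is at least $L^{-C'I}L^{-C}/(2n)=n^{-1-o(1)}$.

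\textbf{Step 3: gluing.} Let $\sa'=\sa-I+1$ and $s=f_{\sa',\sa}(0)\le1-\eps_0^I$. By Lemma~\ref{lem:doubling},
\[
q=f_{0,\sa'}'(s)f_{\sa',\sa}'(0)\le e^{CI}\,\rP_0(Z_{\sa'}=1).
\]
By \eqref{eq:early} and (E5), with probability $qn^{-o(1)}$ or more, we have $Z_{\sa'}=1$ and fewer than $n^{1-\eta}$ vertices before $\sa'$. With further probability at least $\eps_0^{I^2}=n^{-o(1)}$, the population then grows by exactly one per generation, so that $Z_\sa=I$. We conclude with \eqref{eq:exact}.
\end{proof}

\subsection{Conclusion of the proof}

Call an event $E$ \emph{negligible} if $\rP_0(E,|\cT|=n)\le qn^{-1-c}$ for some $c>0$. By Proposition~\ref{prop:sinailower}, such an event has vanishing probability for $\cT_n$. By (E5), any event whose probability decays faster than every power of $n$ is negligible. We check that each of the following events is negligible.

\medskip\noindent
\textbf{1. The height is less than $\sh^-$.} Apply \eqref{eq:early} with $\ell=\sh^-$.

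\medskip\noindent
\textbf{2. $Z_\sa>z$, or there are at least $n^{1-\eta}$ vertices before $\sa$.} By \eqref{eq:PZ} with $\rho=n$, each vertex of generation $\sa$ has at least $n/2$ descendants with probability at least $c/\chi$. If $Z_\sa>z$, three of them do, except with probability $e^{-L}$, and then $|\cT|>n$. If $Z_\sa\le z$, apply \eqref{eq:early} with $\ell=\sa$.

\medskip
We may now assume that $1\le Z_\sa\le z$, and that the forest grown from generation $\sa$ must have a prescribed size $r\ge n/2$. Let $s=1-1/z$. By Lemma~\ref{lem:doubling},
\begin{equation}\label{eq:few}
\rP_0(1\le Z_\sa\le z)\le4f_{0,\sa}'(s)\le L^Cq.
\end{equation}

\noindent
\textbf{3. $Z_{\sh^+}>0$.} Condition on the tree up to generation $\sa$, and bound the indicator of the event by $Z_{\sh^+}$. The mean of this variable is at most $Czn^{-\eta}$. Under the law biased by it, the forest consists of a spine from $\sa$ to $\sh^+$ and, given the degrees along the spine, of at most $DL+z$ independent ordinary trees. By \eqref{eq:local}, its size equals $r$ with probability at most $L^C/n$. With \eqref{eq:few}, the total is at most $L^Cqn^{-1-\eta}$.

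\medskip\noindent
\textbf{4. Two vertices of generation $\sa^-$ have descendants at generation $\sa$.} Call this event $E$. Let $y_k=1-f_{k,\sa}(s)$ and $u=f_{\sa^-,\sa}(s)$. Choosing the two vertices, and then using Lemma~\ref{lem:doubling} and \eqref{eq:S4}, we get
\[
\rE_0[s^{Z_\sa};E]\le f_{0,\sa^-}''(u)\,f_{\sa^-,\sa}'(s)^2\le Cf_{0,\sa}'(s)\,\frac{f_{\sa^-,\sa}'(s)}{1-u}\le L^Cq\exp\Big(-c\sum_{k=\sa^-+1}^\sa y_k\Big).
\]
Sum \eqref{eq:S1} from the generation given by (E4) up to $\sa$. This shows that the last sum is at least $c(\eta R-\log z)$. So $\rP_0(E,Z_\sa\le z)\le qn^{-c}$. By \eqref{eq:local}, the size constraint contributes a further factor $L^C/n$.

\medskip\noindent
\textbf{5. At least $n^{1-\eta}$ vertices have a generation $k\in[\sa,\sh^+)$ with $|k-\sB|>\delta R^2$.} Apply Lemma~\ref{lem:pert} with $q_k=1$, and with $t_k=n^{-1+3\eta/2}$ for these $k$ and $t_k=0$ otherwise. Its hypothesis holds by (E3). Given $Z_\sa\le z$, the event has probability at most $2^z\exp(-n^{\eta/2})$.

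\medskip\noindent
\textbf{6. Some vertex of generation $\sa^+$ has at least $n^{1-\eta}$ descendants before $\sh^+$.} In the same way, (E3) bounds the probability for one vertex by $2\exp(-n^{\eta/2})$. The mean number of such vertices to consider is at most $e^{CL}$.

\medskip
Outside these six events, $\sh^-\le H_n<\sh^+$, and all but $2n^{1-\eta}$ vertices lie within $\delta R^2$ generations of $\sB$. Two such vertices have the same ancestor at generation $\sa^-$. Two uniform vertices share an ancestor at generation $\sa^+$ with probability at most $n^{-\eta}$. Letting $\delta\to0$ and using Lemma~\ref{lem:typical} completes the proof of Theorem~\ref{th:main}(ii). \qed

\section{Proof of Theorem \ref{th:main}(i)}\label{sec:brown}

The normalised environment is now strictly critical, with mean variance $\sigma^2\in(0,\infty)$. We use the following results of \cite[Theorems 1.1, 2.1 and 2.3]{CKM}, valid for almost every such environment.
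\begin{itemize}
\item Conditioned on $|\cT|\ge n$, the tree with distances multiplied by $\sigma|\cT|^{-1/2}$ and with the uniform probability measure converges in distribution to the CRT.
\item The {\L}ukasiewicz path of a sequence of independent copies of $\cT$, rescaled diffusively, converges to $\sigma$ times a Brownian motion.
\end{itemize}
By the second result, the total size of $k$ copies, divided by $k^2$, converges to the hitting time of $-1$ by this process. By the characterisation of domains of attraction,
\begin{equation}\label{eq:tail}
\rP_0(|\cT|\ge n)\sim\sqrt{2/(\pi\sigma^2n)}.
\end{equation}

\textbf{Step 1: uniform estimates.} Let $u_k=1-G_k(e^{-\lambda})$, so that $u_k=1-e^{-\lambda}+e^{-\lambda}F_k(u_{k+1})$. By \eqref{eq:F} with $m_k=1$, comparison with constant sequences gives $c\sqrt\lambda\le u_k\le C\sqrt\lambda$ for $\lambda\le1$. The upper bound yields $\rP_k(|\cT|\ge r)\le Cr^{-1/2}$. Combined with the lower bound, this yields $\rP_k(r<|\cT|\le C'r)\ge cr^{-1/2}$ for a suitable $C'$. By Lemma~\ref{lem:modulus}, for $|z|\le1$ with argument $t$,
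\begin{equation}\label{eq:decay}
|G_k(z)|\le1-c\sqrt{|t|},\qquad\text{hence}\qquad|f_k'(G_{k+1}(z))|\le e^{-c\sqrt{|t|}}.
\end{equation}
Also, by \eqref{eq:agresti}, a tree rooted at any generation survives $j$ generations with probability at most $C/j$.

Let $\cT^h$ be the random tree with a spine of length $h$, size-biased offspring along the spine, ordinary bushes, and an ordinary tree at the tip. By \eqref{eq:spine}, its size has generating function $\Psi_h(z)=G_h(z)\prod_{k<h}zf_k'(G_{k+1}(z))$. For any bounded function $\varphi$ on trees,
\begin{equation}\label{eq:mark}
r\,\rE_0[\varphi(\cT);|\cT|=r]=\sum_{h\ge0}\rE[\varphi(\cT^h);|\cT^h|=r].
\end{equation}
By \eqref{eq:decay} and Fourier inversion, the total size of the bushes of $j$ given generations of the spine has a mass function bounded by $C/j^2$, with increments bounded by $C/j^4$.

Moreover, summing the spine formula over $h$ gives $|G_k'(z)|\le C|t|^{-1/2}$ for $|z|<1$. Therefore $|\Psi_h'(z)|\le C(h+1)|t|^{-1/2}e^{-ch\sqrt{|t|}}$. Integrating over the circle $|z|=e^{-1/r}$ gives $\rP(|\cT^h|=r)\le C/r$. Thus
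\begin{equation}\label{eq:twobounds}
\rP(|\cT^h|=r)\le C\min(1/r,1/h^2).
\end{equation}

\textbf{Step 2: smoothness in the size.} Let $\varphi$ be a function of the tree normalised by its own size, as in the first result quoted above. We assume that $\varphi$ is either the constant $1$, or bounded, GHP-Lipschitz and zero when the diameter exceeds some constant. Put $u(r)=\rE_0[\varphi(\cT);|\cT|=r]$, and let $r\in[n,(1+\eta)n]$ with $\eta\le1$.

By \eqref{eq:twobounds}, the terms of \eqref{eq:mark} with $h\notin[\eps\sqrt n,\sqrt n/\eps]$ contribute $O(\eps n^{-1/2})$. For the other values of $h$, take $\delta<\eps/2$, and let $\cT'$ be $\cT^h$ without the bushes of its first $\lfloor\delta\sqrt n\rfloor$ generations. Let $X$ be the total size of these bushes and $Y$ their maximal height. The pair $(X,Y)$ is independent of $\cT'$.

On $\{|\cT^h|=r\}$, we have $|\varphi(\cT^h)-\varphi(\cT')|\le C\min(1,X/n+Y/\sqrt n)$. By Step 1, this bound has mean at most $C\sqrt\delta$, and $\rP(|\cT'|=r-X\mid X,Y)\le C/(\eps^2n)$. If $p_X$ is the mass function of $X$, it follows that
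\[
\big|\rE[\varphi(\cT^h);|\cT^h|=r]-\rE[\varphi(\cT')\,p_X(r-|\cT'|)]\big|\le\frac{C\sqrt\delta}{\eps^2n}.
\]
The increments of $p_X$ are at most $C/(\delta^4n^2)$. Summing over $h$, we obtain
\[
|ru(r)-nu(n)|\le C\Big(\eps+\frac{\sqrt\delta}{\eps^3}+\frac\eta{\eps\delta^4}\Big)n^{-1/2}.
\]
Choose $\eps$, then $\delta$, then $\eta$ small. Since $|u(r)|\le Cr^{-3/2}$ by \eqref{eq:mark} and \eqref{eq:twobounds}, we get
\begin{equation}\label{eq:slow}
\lim_{\eta\to0}\limsup_{n\to\infty}\ n^{3/2}\max_{n\le r\le(1+\eta)n}|u(r)-u(n)|=0.
\end{equation}

\textbf{Step 3: conclusion.} Let $\bar\varphi$ be the mean of $\varphi$ for the CRT. By the first quoted result and \eqref{eq:tail},
\[
\sum_{r\ge n}u(r)=(\bar\varphi+o(1))\sqrt{2/(\pi\sigma^2n)}.
\]
Subtract the same relation at $(1+\eta)n$ and use \eqref{eq:slow}. This gives $u(n)=(\bar\varphi+o(1))(2\pi\sigma^2n^3)^{-1/2}$. Dividing by the case $\varphi=1$, we find that the mean of $\varphi(\cT_n)$ tends to $\bar\varphi$. These test functions determine convergence in distribution, which completes the proof. \qed

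\begin{thebibliography}{99}

\bibitem{AGKV} V. I. Afanasyev, J. Geiger, G. Kersting and V. A. Vatutin. Criticality for branching processes in random environment. \emph{Ann. Probab.} 33 (2005).

\bibitem{Agresti} A. Agresti. On the extinction times of varying and random environment branching processes. \emph{J. Appl. Probab.} 12 (1975).

\bibitem{Aldous} D. Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993).

\bibitem{BK} A. Blanc-Renaudie and E. Kammerer. Scaling limit of trees with vertices of fixed degrees and heights. arXiv:2409.12897.

\bibitem{BFS} F. Boenkost, F. Foutel-Rodier and E. Schertzer. The genealogy of nearly critical branching processes in varying environment. arXiv:2207.11612.

\bibitem{CP} F. Comets and S. Popov. Limit law for transition probabilities and moderate deviations for Sinai's random walk in random environment. \emph{Probab. Theory Related Fields} 126 (2003).

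\bibitem{CKM} G. Conchon-Kerjan, D. Kious and C. Mailler. Scaling limit of critical random trees in random environment. arXiv:2209.11130.

\bibitem{GP} N. Gantert and J. Peterson. Maximal displacement for bridges of random walks in a random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).

\bibitem{Janson} S. Janson. Simply generated trees, conditioned Galton-Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012).

\bibitem{Kennedy} D. P. Kennedy. The Galton-Watson process conditioned on the total progeny. \emph{J. Appl. Probab.} 12 (1975).

\bibitem{KV} G. Kersting and V. Vatutin. \emph{Discrete Time Branching Processes in Random Environment}. ISTE and Wiley, 2017.

\bibitem{NP} J. Neveu and J. Pitman. Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. \emph{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989.

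\bibitem{Sinai} Ya. G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982).

\bibitem{Sznitman} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.

\end{thebibliography}
\end{document}
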